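\documentclass[10pt,fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Uniqueness of Object and Rotation Reconstruction for Arbitrary Motions\\
in Diffraction and Parallel-Beam Tomography}
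\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether tomographic images of a sample undergoing an unknown rotation determine the sample and its motion. For real-valued objects in diffraction tomography, we obtain a necessary and sufficient condition: every continuous motion that changes the viewing direction can be recovered, together with the object, if and only if the object is not axially symmetric and none of its possible images is radial. We show that this is false for complex-valued objects, but that the data of an object without axial symmetry are then shared by at most four objects, up to rotation. For parallel-beam tomography, we remove from the uniqueness theorem of Elbau and Schmutz the nondegeneracy and differentiability of the motions and the asymmetry of the second object.
\end{abstract}

\section{Introduction}

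A tomographic reconstruction needs images of the sample from many directions, and normally it also needs to know these directions. When a cell is turned by optical or acoustic tweezers, or when copies of a molecule are frozen in random poses, the orientations have to be extracted from the images themselves. The first question is then whether the images contain this information.

For projections along straight lines, the classical tools are common lines and moments \cite{Hee87,Gon88}. They give uniqueness for generic objects, see \cite{BasBre00} for two and \cite{Lam08} for three dimensions. For a model of electron microscopy with a curved Ewald sphere, Kurlberg and Zickert \cite{KurZic21} proved uniqueness under conditions on the second and third moments, provided that a dense set of orientations is observed. For a smoothly rotating sample, infinitesimal versions of the common line and common circle methods were developed in \cite{ElbRitSchSchm20} and \cite{QueElbSchSte24}. The latter has since been applied to experimental data \cite{Que26}.

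The work closest to ours is that of Elbau and Schmutz \cite{ElbSchm25}. In diffraction tomography, they prove that a continuously differentiable motion is determined if the object is DT-asymmetric \cite[Proposition~2.5]{ElbSchm25}. In parallel-beam tomography, they prove uniqueness up to a reflection among PB-asymmetric objects and everywhere nondegenerate $C^2$ motions \cite[Theorem~3.14]{ElbSchm25}. They also show that the excluded objects form nowhere dense sets. Their conditions describe when the infinitesimal equations have a unique solution. They exclude, for instance, all mirror symmetric objects and, for parallel beams, the rotation about a fixed axis perpendicular to the beam. It remained open whether the data are really ambiguous in these cases.

We address this question separately for the two models.
\begin{itemize}
\item Section~\ref{sec:dt} treats diffraction tomography without any genericity assumption. Theorem~\ref{thm:real} solves \cite[Problem~2.2]{ElbSchm25} in the class of real-valued, that is, non-absorbing objects, for all continuous motions that change the viewing direction: the only obstructions are axial symmetry and radial images. It also shows that \emph{every} real-valued object is determined in this class, up to rotation, by \emph{any} infinite set of pairwise incongruent images. Example~\ref{ex:complex} disproves both statements for complex-valued objects. For these, Theorem~\ref{thm:four} bounds the number of solutions by four.
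\item Section~\ref{sec:pb} treats parallel beams. Theorem~\ref{thm:pb} shows that every continuous motion of a PB-asymmetric object, degenerate or not, is determined up to the unavoidable reflection. Example~\ref{ex:mirror} shows that degenerate motions of mirror symmetric objects are ambiguous among admissible objects.
\end{itemize}

\subsection{Reconstruction problem}

We use the models derived in \cite{ElbSchm25}. The set $\mathcal O$ of admissible objects consists of the complex-valued square integrable functions on a fixed ball around $0\in\R^3$ whose first moments vanish. Their Fourier transforms are entire. We write $a\cdot b$ for the bilinear product on $\C^3$, and $\phi_\theta=(\cos\theta,\sin\theta)$.

\begin{definition}
A \emph{motion} is any map $R\colon[0,T]\to\SO(3)$. It is \emph{normalized} if $R(0)$ is the identity, and $n(t)=R(t)e_3$ is its \emph{viewing direction}. The diffraction tomography measurements of $f\in\mathcal O$ at the wave number $k_0>0$ are
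\[
\hat m(t,k)=\hat f\big(R(t)(k,h(|k|))\big),\qquad k\in\R^2,\ |k|<k_0,\qquad h(r)=\sqrt{k_0^2-r^2}-k_0,
\]
and the parallel-beam measurements are $\hat m(t,k)=\hat f(R(t)(k,0))$, $k\in\R^2$. We call $\hat m(t,\cdot)$ an \emph{image} and $(f,R)$ a \emph{solution} for the data $\hat m$. Two images are \emph{congruent} if they differ by a rotation of the $k$-plane.
\end{definition}

\begin{lemma}\label{lem:known}
If $(f,R)$ and $(g,R)$ have the same measurements and $R$ has infinitely many viewing directions, then $f=g$.
\end{lemma}
\begin{proof}
Otherwise the lowest nonzero homogeneous term in the Taylor series of $\hat f-\hat g$ at $0$ would vanish on the infinitely many planes $n(t)^\perp$.
\end{proof}

The next lemma lets us replace arbitrary motions by real analytic ones.

\begin{lemma}\label{lem:cells}
Let $f_1,\dots,f_l\in\mathcal O$, and let $Z\subset\SO(3)^l$ be the set of all $(R_1,\dots,R_l)$ such that the images of $f_i$ in the orientations $R_i$ coincide. Then $Z$ is a finite union of sets, called cells, in each of which any two points are joined by an analytic curve. The same holds if we require in addition that the common image is a given function, or that it is not radial.
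\end{lemma}
\begin{proof}
The Taylor coefficients of an image at $k=0$ are polynomials in the entries of the rotation. By Hilbert's basis theorem, the sets in question are semialgebraic. Every semialgebraic set is a finite union of analytic submanifolds that are analytically diffeomorphic to open cubes \cite[Proposition~2.9.10]{BocCosRoy98}.
\end{proof}

For an analytic motion on an interval, the angular velocity $\omega$ is defined by $R^\top\dot Ry=\omega\times y$. We write $\omega=(\rho\phi_\varphi,\zeta)$ with $\rho$ of either sign, so that the azimuth $\varphi$ is defined modulo $\pi$ and $|\rho|=|\dot n|$. Where $\rho\ne0$, we take $\rho$ and $\varphi$ analytic. For two motions, $Q=R_2R_1^\top$ satisfies
\begin{equation}\label{eq:Q}
Q^\top\dot Qy=\big(R_1(\omega_2-\omega_1)\big)\times y.
\end{equation}
Hence, if two solutions for the same data have $\omega_1=\omega_2$ and $n_1$ is not constant, then $Q$ is constant and $f_1=f_2\circ Q$ by Lemma~\ref{lem:known}.

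We may multiply all motions under consideration from the right by the same analytic family of rotations about $e_3$. Such an \emph{in-plane rotation} turns the images and shifts all azimuths by the same function. We call the data \emph{stationary} if an in-plane rotation makes them independent of $t$. This is always the case if one solution has a constant viewing direction.

\section{Reconstruction for diffraction tomography data}\label{sec:dt}

Two properties of an object obviously prevent the reconstruction of some motions.

\begin{definition}
A function on $\R^3$ is \emph{axially symmetric} if it is invariant under all rotations about some line through $0$. An object has a \emph{radial view} if its image in some orientation depends only on $|k|$.
\end{definition}

Both properties imply DT-symmetry in the sense of \cite[Definition~2.3]{ElbSchm25}: take for $\nu$ there the axis or the viewing direction, respectively. The converse is false, as Corollary~\ref{cor:inertia} will show for triaxial ellipsoids.

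\subsection{Characterization of the real-valued objects with a unique reconstruction}

For real $f$, the function $\Re\hat f$ is even and $\Im\hat f$ is odd. An image therefore determines $\hat f$ on two hemispheres, a fact used for the dual common circles in \cite{QueElbSchSte24}. As in the moment methods \cite{Gon88,KurZic21}, we expand at the origin. Since the hemispheres touch there, they determine the lowest Taylor term on their tangent plane \emph{together with its normal derivative}. The following two lemmas show how restrictive this is.

\begin{lemma}\label{lem:planes}
Let $P$ be a real homogeneous polynomial on $\R^3$ that is not radial, and let $J(\kappa)=\kappa\times\nabla P(\kappa)$. Let $n(t)\in S^2$ and $v(t)\in\R^3$ be analytic, with $v\not\equiv0$ and $v(t)\cdot J=0$ on $n(t)^\perp$. If no nonzero vector is orthogonal to all $n(t)$, then $v\cdot n\not\equiv0$ and $P$ is axially symmetric.
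\end{lemma}
\begin{proof}
Write $J=\chi\tilde J$, where the components of $\tilde J$ are real forms of degree $e$ without a common factor. As $\kappa\cdot\tilde J=0$, we have $e\ge1$. The zeros of $\tilde J$ in $\C^3$ form finitely many lines, and by assumption none of them lies in all complexified planes $n(t)^\perp$. We can thus fix $t$ such that $v\ne0$ and, on the complexified plane, $\chi\not\equiv0$ and $\tilde J$ has no zero other than $0$. On this plane, $\tilde J(\kappa)$ is orthogonal to $\kappa$ and to $v$.

If $v\cdot n=0$, then $\tilde J=c(\kappa)n$ there, with a binary form $c$ of degree $e$. This is impossible, since $c$ has a nontrivial zero. So $v\cdot n\ne0$. Then $\kappa\times v$ has no nontrivial zero on the plane, and $\tilde J=c(\kappa)\,\kappa\times v$ with a binary form $c$ of degree $e-1$. It follows that $e=1$, hence $\tilde J=a\times\kappa$ for some $a\in\R^3\setminus\{0\}$. Thus $a\cdot J=0$, which says that $P$ is invariant under the rotations about $a$.
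\end{proof}

\begin{lemma}\label{lem:pencils}
Let $d\ge1$, and let $H_1,H_2$ be nonzero trigonometric polynomials of degree at most $d$ with $\overline{H_i(\alpha)}=(-1)^dH_i(\alpha+\pi)$. Suppose that nonconstant analytic functions $\alpha_1(t),\alpha_2(t)\in\R$ and $q(t)\in\C$, $|q|=1$, satisfy
\begin{equation}\label{eq:pencils}
H_1(\alpha_1)=q^dH_2(\alpha_2),\qquad H_1'(\alpha_1)=q^{d-1}H_2'(\alpha_2).
\end{equation}
Then $H_1$ or $H_2$ is the $d$-th power of a trigonometric polynomial of degree at most one.
\end{lemma}
\begin{proof}
Suppose not. We regard $H_i$, its conjugate $\bar H_i$, and their derivatives as Laurent polynomials in $z_i=\e^{\ii\alpha_i}$. The symmetry of $H_i$ implies that it has the same order at $z$ and at $-1/\bar z$. Hence $H_i$ has poles at both $0$ and $\infty$, and all its zeros have multiplicity less than $d$. The same is true of $\bar H_i$.

Since $H_1\bar H_1=H_2\bar H_2$, the field $\C(z_1,z_2,q)$ is the function field of a compact Riemann surface. Take a point at which $q$ has a zero, of order $a>0$. By the same identity, either both or neither of $z_1,z_2$ take a value in $\{0,\infty\}$ there. In the first case, $q=(H_2'/H_2)/(H_1'/H_1)$ would be finite and nonzero. So both values lie in $\C\setminus\{0\}$.

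Let $r_i\ge1$ be the local degree of $z_i$ at this point, and let $l_i\ge0$ be the order of $H_i$ at the value of $z_i$. Then $l_1r_1=da+l_2r_2$, so $0<l_1<d$. The function $(H_1')^d/H_1^{d-1}=(H_2')^d/H_2^{d-1}$ therefore has the negative order $(l_1-d)r_1$. This forces $l_2>0$ and $(l_1-d)r_1=(l_2-d)r_2$, whence $a=r_1-r_2$. The conjugates of \eqref{eq:pencils} read $\bar H_2=q^d\bar H_1$ and $\bar H_2'=q^{d-1}\bar H_1'$. In the same way they give $a=r_2-r_1$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:real}
Let $(f_1,R_1)$ and $(f_2,R_2)$ be solutions for the same data, with real-valued objects, analytic motions, and nonconstant viewing directions. If $\omega_1\not\equiv\omega_2$, then $f_1$ is axially symmetric. Moreover, $f_2$ is then a rotated copy of $f_1$, or the data are stationary.
\end{proposition}
\begin{proof}
Call a pair $(\Phi_1,\Phi_2)$ of real formal power series in $\kappa=(k,\kappa_3)$ \emph{matching} if, for every $t$, the difference $\Phi_1(R_1\kappa)-\Phi_2(R_2\kappa)$ vanishes under both substitutions $\kappa_3=\pm h(|k|)$. Matching pairs form a vector space. It contains the real and the imaginary part of $(\hat f_1,\hat f_2)$, since these are even and odd, respectively.

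The \emph{leading pair} $(P_1,P_2)$ of a nonzero matching pair is its lowest nonzero homogeneous component. The above difference is divisible by $\kappa_3^2-h(|k|)^2$, whose lowest term is $\kappa_3^2$. With $p_i=P_i\circ R_i$, we conclude that
\begin{equation}\label{eq:jet}
\kappa_3^2\ \text{ divides }\ p_1-p_2\qquad\text{for all }t.
\end{equation}
As the planes $n_i(t)^\perp$ cover a set with interior points, $P_1$ is zero or radial exactly if $P_2$ is, and then $P_1=P_2$. On $\{\kappa_3=0\}$ we have $\nabla p_1=\nabla p_2$ and $\partial_tp_1=\partial_tp_2$, while $\partial_tp_i=(\omega_i\times\kappa)\cdot\nabla p_i$. Therefore
\begin{equation}\label{eq:vJ}
v_i\cdot J_i=0\ \text{ on }n_i^\perp,\qquad\text{where }v_i=R_i(\omega_1-\omega_2),\quad J_i=\kappa\times\nabla P_i.
\end{equation}
A radial leading pair is itself matching. If all leading pairs are radial, subtracting them successively shows that $f_1=f_2$ is radial, and we are done. So we assume that some leading pair is not radial.

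\emph{Case 1: $v_1(t)$ is parallel to a fixed vector $a$.} By \eqref{eq:Q}, $Q(t_0)^\top Q(t)$ is a rotation about $a$. Given a matching pair, let $A$ be the average of $\Phi_1$ over the rotations about $a$. Then $(\Phi_1-A,\Phi_2-A\circ Q(t_0)^\top)$ is matching. If it had a leading pair, then $P_1$ would have average zero and, by \eqref{eq:vJ}, be invariant under these rotations. This gives $P_1=P_2=0$, which is absurd. Hence $f_1$ is symmetric about $a$ and $f_2=f_1\circ Q(t_0)^\top$.

\emph{Case 2: $\zeta_1\equiv\zeta_2$.} Here $v_i\cdot n_i\equiv0$, so Lemma~\ref{lem:planes} yields unit vectors $a_i$ orthogonal to all $n_i(t)$. The vector $R_i^\top a_i$ lies in $e_3^\perp$ and turns at the rate $-\zeta_i$. After an in-plane rotation, it is therefore constant for both $i$. For any leading pair, $J_i$ is parallel to $n_i$ on $n_i^\perp$ by \eqref{eq:vJ}. So $a_i\cdot J_i=0$, and $P_i=\Psi_i(a_i\cdot\kappa,|\kappa|^2)$ with polynomials $\Psi_i$. For $\kappa_3=\pm h(|k|)$ we have $|k|^2=|\kappa|^2-|\kappa|^4/(4k_0^2)$. Hence the polynomials
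\[
\Psi_i\big(a_i\cdot\kappa,\ |\kappa|^2-|\kappa|^4/(4k_0^2)\big),\qquad i=1,2,
\]
take the value $p_i(k,0)$ at $R_i(k,\pm h(|k|))$. They thus form a matching pair with leading pair $(P_1,P_2)$. Subtracting such pairs successively, we see that all Taylor terms of $\hat f_1$ are symmetric about $a_1$. As $R_1^\top a_1$ is constant, the data are stationary.

\emph{Case 3: neither of the above.} We derive a contradiction. We have $v_i\cdot n_i\not\equiv0$. By \eqref{eq:Q}, $v_2=Qv_1$ and $\dot v_2=Q\dot v_1$, so neither $v_1$ nor $v_2$ has a fixed direction.

Take a nonradial leading pair, and let $\mathcal N=\{\kappa\in\C^3:\kappa\cdot\kappa=0\}$. Each complexified plane $n_i^\perp$ is spanned by two conjugate lines in $\mathcal N$, and these move with $t$. So if one $P_i$ vanishes on $\mathcal N$, then so does the other, and we can divide both by $\kappa\cdot\kappa$ without affecting \eqref{eq:jet} and \eqref{eq:vJ}. We may thus assume that $P_1,P_2$ have degree $d\ge1$ and that neither vanishes identically on $\mathcal N$.

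Neither $P_i$ agrees on $\mathcal N$ with a power $(a\cdot\kappa)^d$, $a\in\C^3\setminus\{0\}$. Indeed, rotations preserve $\mathcal N$, so \eqref{eq:vJ} would give $(a\cdot\kappa)^{d-1}(a\times v_i)\cdot\kappa=0$ on $\mathcal N\cap n_i^\perp$. For all but isolated $t$, the vector $a\times v_i$ would then be orthogonal to $n_i^\perp$ and to $v_i\notin n_i^\perp$. It would vanish, and $v_i$ would have a fixed direction.

In particular, $P_i$ is not axially symmetric. By Lemma~\ref{lem:planes}, after rotating the coordinates of each object, $n_i=(-\sin\alpha_i,\cos\alpha_i,0)$ with nonconstant $\alpha_i(t)$. Then
\[
R_i(1,\ii,0)=q_i\,(\phi_{\alpha_i},-\ii),\qquad |q_i|=1,\quad \dot q_i=-\ii\zeta_iq_i.
\]
With $H_i(\alpha)=P_i(\phi_\alpha,-\ii)$, the values of $p_i$ and $\partial_3p_i$ at $(1,\ii,0)$ are $q_i^dH_i(\alpha_i)$ and $q_i^{d-1}H_i'(\alpha_i)$. So \eqref{eq:jet} gives \eqref{eq:pencils} with the nonconstant function $q=q_2/q_1$. By Lemma~\ref{lem:pencils}, one $P_i$ agrees on $\mathcal N$ with the $d$-th power of a linear form, which we have just excluded.
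\end{proof}

\begin{theorem}\label{thm:real}
Let $f,g\in\mathcal O$ be real-valued, and let $(f,R)$ and $(g,S)$ have the same diffraction tomography measurements.
\begin{enumerate}
\item If infinitely many of the images are pairwise incongruent, then $g$ is a rotated copy of $f$. This hypothesis holds whenever $f$ is not axially symmetric and $R$ has infinitely many viewing directions.
\item Let $R$ and $S$ be continuous and normalized, and let $Re_3$ be nonconstant. If $f$ is not axially symmetric and none of the recorded images is radial, then $S=R$ and $g=f$.
\end{enumerate}
Consequently, among real-valued objects and continuous normalized motions, every motion of $f$ with a nonconstant viewing direction is uniquely determined by its data if and only if $f$ is not axially symmetric and has no radial view.
\end{theorem}
\begin{proof}
We first note that a real object that gives stationary data under an analytic motion $R_1$ with nonconstant $n_1$ is axially symmetric. To see this, make the data independent of $t$, choose the origin of time so that $\omega_1(0)\ne0$, and apply Proposition~\ref{prop:real} to the motions $R_1(t)$ and $R_1(t/2)$.

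(i) Let $Z$ be the set of Lemma~\ref{lem:cells} for $f$ and $g$. One of its cells contains two points with incongruent images. Along an analytic curve joining them, the data are not stationary, so both viewing directions vary. Thus $g$ is a rotated copy of $f$, by \eqref{eq:Q} if $\omega_1\equiv\omega_2$ and by Proposition~\ref{prop:real} otherwise.

If there are infinitely many viewing directions but only finitely many congruence classes, then $f$ produces one fixed image from infinitely many directions. By Lemma~\ref{lem:cells}, it does so along an analytic motion with nonconstant viewing direction, so $f$ is axially symmetric.

(ii) By (i), $g$ is not axially symmetric either. Let $Z^\circ\subset Z$ be the subset where the image is not radial, and consider an analytic curve in $Z^\circ$. By the first paragraph, the two viewing directions are both constant or both nonconstant. In the first case, $\partial_t\hat m=\zeta_i\partial_\theta\hat m$ for $i=1,2$, where $\theta$ is the polar angle of $k$, and so $\omega_1=\omega_2$. In the second case, $\omega_1=\omega_2$ by Proposition~\ref{prop:real}. Hence $R_2R_1^\top$ is constant on every cell of $Z^\circ$. The continuous function $SR^\top$ thus takes finitely many values, so $S=R$. Lemma~\ref{lem:known} gives $g=f$.

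For the converse in the last statement, a motion of an axially symmetric object can be composed with any rotation about the axis that depends on time. Likewise, an object resting for a while in a radial view can be turned about the beam and back without changing the data.
\end{proof}

\begin{remark}
The hypothesis of (i) is also necessary for uniqueness among arbitrary motions $S$. If there are only finitely many congruence classes, then $f$ produces the same data under a motion with finitely many viewing directions $n_j$. Under this motion we can add $\hat\psi\prod_j(|\kappa|^4-4k_0^2(n_j\cdot\kappa)^2)$ to $\hat f$, for any real test function $\psi$, without changing them.
\end{remark}

\begin{corollary}\label{cor:inertia}
If $f\in\mathcal O$ is real-valued and the matrix $\Lambda=\int xx^\top f(x)\,\mathrm dx$ has three distinct eigenvalues, then $f$ is not axially symmetric and has no radial view.
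\end{corollary}
\begin{proof}
Axial symmetry forces a multiple eigenvalue. Suppose that $f$ has a radial view, say in the reference orientation. Since $\Re\hat f=\hat f(0)-c\,\kappa^\top\Lambda\kappa+O(|\kappa|^4)$ with $c>0$, the terms of order two of the image give $\Lambda_{11}=\Lambda_{22}$ and $\Lambda_{12}=0$. Those of order three give $\Lambda_{13}=\Lambda_{23}=0$. So there is again a multiple eigenvalue.
\end{proof}

\subsection{Non-uniqueness for complex-valued objects}

We now allow absorption. It is convenient to flatten the Ewald sphere by a stereographic projection, as was also done in \cite{QueElbSchSte24}. The inversion $\kappa=-2k_0y/|y|^2$ maps the plane $y_3=1$ onto the sphere $|\kappa|^2+2k_0\kappa_3=0$ without the origin. By analytic continuation, knowing the measurements is equivalent to knowing
\begin{equation}\label{eq:M}
M(t,w)=F\big(R(t)(w,1)\big),\quad w\in\R^2,\qquad\text{where }F(y)=\hat f(-2k_0y/|y|^2).
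\end{equation}

\begin{example}\label{ex:complex}
Let $\psi\ne0$ be a radial test function on the ball, let $s=-|\kappa|^2/(2k_0)$, and define $f,g\in\mathcal O$ by
\[
\hat f=\hat\psi\,(s+\ii\kappa_1)^2(\kappa_3+\ii\kappa_2),\qquad
\hat g=\hat\psi\,(\kappa_3+\ii\kappa_1)^2(s+\ii\kappa_2).
\]
Let $R(t)$ be the rotation about $e_1$ that multiplies $\kappa_3+\ii\kappa_2$ by $\e^{2\ii t}$, and let $S(t)$ be the rotation about $e_2$ that multiplies $\kappa_3+\ii\kappa_1$ by $\e^{\ii t}$. On the Ewald sphere $s=\kappa_3$, so both $(f,R)$ and $(g,S)$ produce
\[
\e^{2\ii t}\,\hat\psi\,(\kappa_3+\ii\kappa_1)^2(\kappa_3+\ii\kappa_2).
\]
Two uniform rotations with different axes and different speeds thus give the same data. The polynomials have degrees five and four, so no orthogonal map takes $f$ to $g$.

By unique factorization, $f$ has no orthogonal symmetry except the identity. It has no radial view either. Up to a radial factor, $F$ equals $(1+\ii y_1)^2(y_3+\ii y_2)$. The restriction of this polynomial to a plane has the form $c_1|w|^2+c_0$ only if both affine factors are constant, and $y_3+\ii y_2$ is constant on no real plane.
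\end{example}

\subsection{The involution associated with a motion}

To bound the number of solutions, we use that a point near the envelope of the planes in \eqref{eq:M} is measured twice. Every solution therefore defines an involution that preserves $M$. Studying several folds through their involutions is a classical device, see \cite{Mel76,MosWeb83}.

Let $R$ be an analytic motion and $\Phi$ a real analytic function on an open part of $S^2$. By the definition of $\omega$, the function $u(t,\epsilon,x)=\Phi\big(R(t)(\phi_{\varphi(t)+\epsilon},x)/\sqrt{1+x^2}\big)$ satisfies
\begin{equation}\label{eq:transport}
\partial_tu+(\rho x\cos\epsilon-\zeta-\dot\varphi)\,\partial_\epsilon u=\rho(1+x^2)\sin\epsilon\;\partial_xu.
\end{equation}
For the rest of this section we assume $\rho\ne0$, and we shrink the time interval whenever necessary. We set
\[
D=\rho^{-1}\partial_t,\qquad\gamma=(\zeta+\dot\varphi)/\rho,\qquad z=x-\gamma,\qquad u=\textstyle\sum_ju_j\epsilon^j.
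\]
Apply \eqref{eq:transport} to the coordinate functions of $S^2$. It shows that, for fixed $x$, the Jacobian of the map from $(t,\epsilon)$ to $S^2$ is a nonvanishing multiple of $\sin\epsilon$, and that the kernel at $\epsilon=0$ is spanned by $D+z\partial_\epsilon$. Where $z\ne0$, this map is thus a fold: it has the form $(\xi,\eta)\mapsto(\xi,\eta^2)$ in suitable analytic coordinates.

\begin{lemma}\label{lem:fold}
For every fixed $x$,
\begin{align}
&Du_0+zu_1=0,\label{eq:first}\\
&D(Du_1+2zu_2)+z\big(Du_2+3zu_3-\tfrac x2u_1\big)+(1+x^2)u_1=0.\label{eq:third}
\end{align}
If $z\not\equiv0$, if $u_0$ is independent of $t$, and if $j\ge1$ is the first index with $u_j\not\equiv0$, then
\begin{equation}\label{eq:high}
3z^2u_{j+1}+3z\,Du_j=j\,(D\gamma)\,u_j.
\end{equation}
\end{lemma}
\begin{proof}
The coefficients of $1$, $\epsilon$, and $\epsilon^2$ in \eqref{eq:transport} give \eqref{eq:first} and
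\[
Du_1+2zu_2=(1+x^2)\partial_xu_0,\qquad Du_2+3zu_3-\tfrac x2u_1=(1+x^2)\partial_xu_1.
\]
Inserting these into the $x$-derivative of \eqref{eq:first} gives \eqref{eq:third}.

For \eqref{eq:high}, it suffices to work near a time at which $zu_j\ne0$. In the fold coordinates, $j$ is even and $u-u_0=\eta^jU(\xi,\eta^2)$ with $U\ne0$. Hence
\[
\eta^2|U|^{2/j}=|u_j|^{2/j}\Big(\epsilon^2+\frac{2u_{j+1}}{ju_j}\epsilon^3+\dots\Big)
\]
also comes from a function on the sphere. Equation \eqref{eq:third} for this function is \eqref{eq:high}.
\end{proof}

We write $w=\mu\phi_\theta$. The equations of Lemma~\ref{lem:fold} contain no $x$-derivatives. They therefore apply, for each $\mu>0$, to the real and imaginary parts of $M$, with $x=1/\mu$ and $\epsilon=\theta-\varphi$. Equation \eqref{eq:first} is then the infinitesimal common circle equation of \cite{QueElbSchSte24}. In the variables $(t,\theta)$ it reads
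\begin{equation}\label{eq:circle}
\partial_tM+(\rho/\mu-\zeta)\,\partial_\theta M=0\qquad\text{at }\theta=\varphi(t).
\end{equation}

We now define the involution. For small $w$ and $y=R(t)(w,1)$, the function $s\mapsto y\cdot n(s)-1$ has exactly two zeros near $t$, counted with multiplicity, because $n\cdot\ddot n=-\rho^2\ne0$. One is $t$. The other, $t^*=t+O(\mu)$, is analytic in $(t,w)$. We set $\iota(t,w)=(t^*,w^*)$, where $R(t^*)(w^*,1)=y$. Clearly $\iota^2=\mathrm{id}$ and $M\circ\iota=M$.

Let $K(t,s)$ be the reflection with normal $(n(t)-n(s))/(t-s)$; it is analytic also at $s=t$. Then $K(t,t^*)$ fixes $y$. The map $R(s)^\top K(t,s)R(t)$ fixes $e_3$ and reverses orientation, so it is a reflection of the $w$-plane and equals its transpose. Consequently,
\begin{equation}\label{eq:iota}
\iota(t,\theta,\mu)=\big(t^*,\ \vartheta(t,t^*)-\theta,\ \mu\big),\qquad\vartheta(t,s)=\vartheta(s,t),\quad\vartheta(t,t)=2\varphi(t),
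\end{equation}
with an analytic function $\vartheta$. For small $\mu>0$, the map $\iota$ fixes the curve $\theta=\varphi(t)$ and exchanges the two sheets of the fold. Near this curve, every $\iota$-invariant analytic function thus comes from a function on the sphere and satisfies \eqref{eq:first}, \eqref{eq:third}, and \eqref{eq:circle}.

\begin{lemma}\label{lem:affine}
Let $b(t)\in\R^3$ be analytic and $L(t,w)=b(t)\cdot(w,1)$. If $L\circ\iota=L+O(\mu^4)$, then $R(b+ce_3)$ is constant for some $c\in\R$. In particular, $L\circ\iota=L$.
\end{lemma}
\begin{proof}
After an in-plane rotation, $\varphi=0$ and $L=b_3+\mu b_1\cos\epsilon+\mu b_2\sin\epsilon$. The function $(L+L\circ\iota)/2=L+O(\mu^4)$ is invariant. For it, the coefficients of $1$ and $\mu$ in \eqref{eq:first} give $Db_3=-b_2$ and $Db_1=\gamma b_2$. With these, \eqref{eq:third} becomes
\[
\mu\,D(Db_2+\gamma b_1-b_3)=O(\mu^2).
\]
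So $Db_2=b_3+c-\gamma b_1$ for a constant $c$. The three equations say that $\tilde b=b+ce_3$ solves $\partial_t\tilde b=-\omega\times\tilde b$.
\end{proof}

\begin{lemma}\label{lem:jacobian}
Let $\tau$ be a composition of maps of the form \eqref{eq:iota} that fixes $(t,\theta)$ for $\mu=0$. If $\tau$ preserves two analytic functions whose Jacobian with respect to $(t,\theta)$ is not identically zero, then $\tau=\mathrm{id}$.
\end{lemma}
\begin{proof}
Consider formal power series in $\mu$ with coefficients analytic in $(t,\theta)$. On them, $\tau^*-1$ raises the order in $\mu$. So $\log\tau^*$ is defined, and it is a formal vector field $A\partial_t+B\partial_\theta$. It annihilates both functions, and Cramer's rule gives $A=B=0$.
\end{proof}

\begin{proposition}\label{prop:azimuth}
Let $(f_1,R_1)$ be a solution with an analytic motion and $\rho_1\ne0$.
\begin{enumerate}
\item If another such solution has $\varphi_2\equiv\varphi_1$ and $\omega_2\not\equiv\omega_1$, then the data are stationary and $f_1$ is axially symmetric.
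\item If the data are stationary, then $f_1$ is axially symmetric.
\end{enumerate}
\end{proposition}
\begin{proof}
If $M$ does not depend on $\theta$, then it does not depend on $t$ either, by \eqref{eq:circle}, and $f_1$ is radial. So let $u$ be the real or imaginary part of $M$, chosen to depend on $\theta$.

(i) We may assume $\varphi_1=\varphi_2=0$. Subtracting the two equations \eqref{eq:circle} gives $u_1\equiv0$ and $\partial_tu_0\equiv0$. Let $j\ge2$ be the first positive index with $u_j\not\equiv0$. Then \eqref{eq:high} holds for both motions. As the $u_l$ are analytic in $\mu\in\R$, it holds for all real $x\ne0$.

Suppose that $\gamma_1$ is not constant. Near a generic point of the curve $x=\gamma_1(t)$, we have $u_j=z_1^\nu U$ with $\nu\ge0$ and $U\ne0$. By \eqref{eq:high},
\[
3z_1^2\,u_{j+1}/u_j=(j+3\nu)\,\dot\gamma_1/\rho_1+O(z_1).
\]
Thus $u_{j+1}/u_j$ has a double pole along this curve. By \eqref{eq:high} for the second motion, $z_2^2u_{j+1}/u_j$ has at most a simple pole, so $\gamma_2=\gamma_1$. The displayed formula then holds with $\rho_2$ in place of $\rho_1$. This gives $\rho_1=\rho_2$ and $\omega_1=\omega_2$, contrary to our assumption.

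Hence $\gamma_1$, and likewise $\gamma_2$, is constant. So $R_i(1,0,\gamma_i)$ is a constant vector, and both involutions preserve the coordinate $w_1$. If $\partial_tM\not\equiv0$, Lemma~\ref{lem:jacobian} applied to $\iota_1\iota_2$ gives $\iota_1=\iota_2$. The $(-1)$-eigendirections $\partial_t+(\rho_i/\mu-\zeta_i)\partial_\theta$ on the fixed curve then agree for all small $\mu$, so that again $\omega_1=\omega_2$. Therefore $\partial_tM\equiv0$, and $f_1$ is symmetric about $R_1(1,0,\gamma_1)$.

(ii) Let $\partial_tM\equiv0$. By \eqref{eq:circle}, $\partial_\theta u$ vanishes on the line $\theta=\varphi_1(t)$ for every $t$, so $\varphi_1$ is constant. Shift the time so that $0$ lies in the interval, and apply (i) to $R_1(t)$ and $R_1(t/2)$.
\end{proof}

\subsection{The number of complex-valued solutions}

\begin{proposition}\label{prop:four}
Let $f_1\in\mathcal O$ not be axially symmetric, and let $R_1$ be analytic with a nonconstant viewing direction. Then the solutions for the data of $(f_1,R_1)$ with analytic motions have at most four different angular velocities.
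\end{proposition}
\begin{proof}
Suppose that there are solutions $(f_i,R_i)$, $1\le i\le5$, with different angular velocities. By Proposition~\ref{prop:azimuth}, the data are not stationary on any subinterval. After shrinking the interval, all $\rho_i$ are therefore nonzero, and the $\varphi_i$ are pairwise different modulo $\pi$. Let $\iota_i$ be the involutions and $\sigma_i(\theta)=2\varphi_i-\theta$ their actions at $\mu=0$. We expand functions as $m=\sum_j\mu^jm_j(t,\theta)$ and denote $\partial_t$ and $\partial_\theta$ by a dot and a prime. If $m$ is analytic in $(t,w)$, then $\mu^jm_j$ is a form of degree $j$ in $w$.

\emph{Step 1. Suppose that a real analytic function $m(t,w)$ satisfies $\dot m_0\not\equiv0$ and $m\circ\iota_i=m+O(\mu^4)$ for all $i$. Then there is $b(t)\in\R^3$ such that $b_3$ is not constant and all $R_ib$ are constant.}

We may assume $\dot m_0\ne0$. Equation \eqref{eq:circle} for $(m+m\circ\iota_i)/2$ gives $\dot m_l+\rho_im_{l+1}'-\zeta_im_l'=0$ at $\theta=\varphi_i$ for $l=0,1,2$. In particular, $m_1$ is a nonzero linear form. The determinant of this system,
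\begin{equation}\label{eq:quartic}
\dot m_0\big((m_2')^2-m_1'm_3'\big)-m_1'\big(\dot m_1m_2'-\dot m_2m_1'\big),
\end{equation}
is a binary quartic that vanishes on five lines. It is therefore zero. Hence $m_2'$ vanishes where $m_1'$ does, which means that $m_2=A(t)m_1^2+B(t)$.

Replace $m$ by $\Psi(m)+\mu^2X(m)$, where $\Psi'\ne0$, $\Psi''(m_0)=-2A\Psi'(m_0)$, and $X(m_0)=-B\Psi'(m_0)$. The hypothesis is preserved, and now $m_2=0$. The vanishing of \eqref{eq:quartic} then gives $m_3=0$. So $m=b\cdot(w,1)+O(\mu^4)$ with $b_3=m_0$. By Lemma~\ref{lem:affine}, $R_i(b+c_ie_3)$ is constant for suitable $c_i$. All lengths $|b+c_ie_3|$ are then constant while $b_3$ is not, so the $c_i$ coincide. Adding their value to $b_3$ proves the claim.

\smallskip
We call the azimuths \emph{commensurable} if all $\varphi_i-\varphi_j$ are constant rational multiples of $\pi$. If they are not, then a trigonometric polynomial in $\theta$ with coefficients analytic in $t$ that is invariant under all $\sigma_i$ does not depend on $\theta$.

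If they are, we make all $\varphi_i$ constant by an in-plane rotation. The $\sigma_i$ then generate a dihedral group of order $2N$, and $N\ge5$. Let $\Gamma$ be the group of germs along $\mu=0$ generated by the $\iota_i$. Let $\tau\mapsto\bar\tau$ be its projection onto the dihedral group, and let $\Gamma_0$ be the kernel. By \eqref{eq:iota}, $\vartheta_i(t,s)=2\varphi_i+O((t-s)^2)$. So every $\tau\in\Gamma$ satisfies
\[
t\circ\tau=t+\sum_{j\ge1}\mu^j\alpha_j,\qquad\theta\circ\tau=\bar\tau(\theta+\mu^2\beta_\tau)+O(\mu^3),
\]
where $\mu^j\alpha_j$ is a form of degree $j$ and $\mu^2\beta_\tau$ is a quadratic form in $w$.

\smallskip
\emph{Step 2. In the commensurable case, $\beta_\tau\not\equiv0$ for some $\tau\in\Gamma_0$.}

Otherwise $\beta_\tau$ depends only on $\bar\tau$. Let $B$ be its mean over the dihedral group. Averaging the relation $\beta_{\tau\iota_i}=\beta_{\iota_i}-\beta_\tau\circ\sigma_i$ gives $\beta_{\iota_i}=B+B\circ\sigma_i$. As $\iota_i$ fixes the line $\theta=\varphi_i$, the quadratic form $B$ vanishes on five lines. So $B=0$ and $\beta_{\iota_i}=0$.

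Lemma~\ref{lem:affine} now applies to $\phi_{\varphi_i}\cdot w$ and $\iota_i$. It gives constant vectors $a_i=(\phi_{\varphi_i},c_i)$ for which $R_ia_i$ is constant, and it shows that $\theta\circ\iota_i=\sigma_i(\theta)$ exactly. Thus $\Gamma_0$ preserves $w$ and $M$. Since $\dot M\not\equiv0$, it is trivial by Lemma~\ref{lem:jacobian}. So $\Gamma$ is finite, and Step~1 applies to the mean of $t\circ\tau$ over $\Gamma$. For the resulting $b$, the quantities $a_1\cdot b$, $a_2\cdot b$, and $|b|$ are constant. Hence $b$ is constant, a contradiction.

\smallskip
An \emph{invariant} is a real analytic function $m(t,w)$, defined near $w=0$, that is preserved by all $\iota_i$. Suppose that not all its coefficients are constants, and let $m_j$ be the first one that is not. Dropping the earlier terms and dividing by $\mu^j$, we obtain the \emph{reduced series} $\ell=\ell_0+\mu\ell_1+\cdots$, which is still preserved by all $\iota_i$.

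\smallskip
\emph{Step 3. In every reduced series, $\ell_0$ is independent of $\theta$.}

The coefficient $\ell_0$ is invariant under all $\sigma_i$, so only the commensurable case needs a proof. Suppose that $\ell_0'\not\equiv0$, and take $\tau$ from Step~2. The orders $\mu$ and $\mu^2$ of $\ell\circ\tau=\ell$ are
\begin{equation}\label{eq:orders}
\alpha_1\dot\ell_0=0,\qquad\alpha_2\dot\ell_0+\tfrac12\alpha_1^2\ddot\ell_0+\alpha_1\dot\ell_1+\beta_\tau\ell_0'=0.
\end{equation}
If $\dot\ell_0\not\equiv0$, then $\alpha_1=0$, and we put $(\alpha,q)=(\alpha_2,\dot\ell_0)$. If $\dot\ell_0\equiv0$, then the order $\mu$ of $\ell\circ\iota_i=\ell$ shows that $\ell_1$ is invariant under $\sigma_i$, and we put $(\alpha,q)=(\alpha_1,\dot\ell_1)$.

In both cases, $\alpha q=-\beta_\tau\ell_0'\not\equiv0$, and $q$ is invariant under the dihedral group. For generic $t$, the quotient $\beta_\tau/\alpha=-q/\ell_0'$ is thus a nonzero rational function of $\e^{\ii\theta}$ of degree at most four. It has the period $2\pi/N$ with $N\ge5$, so it is constant. But it is odd under $\sigma_1$, a contradiction.

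\smallskip
\emph{Step 4. The hypothesis of Step 1 is satisfied.}

Take the reduced series of $\Re M$ or $\Im M$; at least one of them exists. By Step~3, $\ell_0$ is a nonconstant function of $t$ alone. The power of $\mu$ by which we divided is therefore even, and $\ell_j(t,\theta+\pi)=(-1)^j\ell_j(t,\theta)$. So $\mu^j\ell_j$ is a polynomial in $w$ as soon as the trigonometric polynomial $\ell_j$ has degree at most $j$.

In the incommensurable case, this holds for all $j$ by induction. Indeed, $\ell_j-\ell_j\circ\sigma_i$ is the coefficient of $\mu^j$ in the analytic function $(\sum_{l<j}\mu^l\ell_l)\circ\iota_i$. The part of $\ell_j$ with frequencies above $j$ is thus invariant under all $\sigma_i$ and vanishes. We take $m=\sum_{j\le3}\mu^j\ell_j$.

In the commensurable case, \eqref{eq:orders} gives $\alpha_1=\alpha_2=0$ for every $\tau\in\Gamma_0$. The order $\mu^3$ of $\ell\circ\tau=\ell$ then reads
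\begin{equation}\label{eq:order3}
\alpha_3\dot\ell_0+\beta_\tau\ell_1'=0.
\end{equation}
For $\tau$ from Step~2, this shows that $\ell_1$ has degree at most three. As before, its part of frequency three is invariant under all $\sigma_i$, so it vanishes because $N\ge5$. Hence $\ell_0+\mu\ell_1$ is analytic in $(t,w)$. By \eqref{eq:order3}, it is preserved by $\Gamma_0$ up to $O(\mu^4)$. We take for $m$ its mean over representatives of the $2N$ cosets of $\Gamma_0$.

\smallskip
\emph{Step 5. Conclusion.}

By Steps~1 and~4, there is an invariant $L=b\cdot(w,1)$ such that $a=R_1b$ is constant and, on a subinterval, $\dot b_3\ne0$. Let $m$ be $\Re M$ or $\Im M$. By Step~3, its first nonconstant coefficient, if there is one, belongs to a term $\mu^jc(t)$ with $j$ even. We remove this term by subtracting the invariant $\mu^jc(b_3^{-1}(L))$, and repeat.

This shows that $m$ agrees to every order in $\mu$ with a function of $L$ and $\mu$. So the Jacobian of $M$ and $L$ with respect to $(t,\theta)$ vanishes. With $F_1$ as in \eqref{eq:M}, this means that $(a\times y)\cdot\nabla F_1(y)=0$ on an open set, and hence everywhere. Thus $f_1$ is axially symmetric, contrary to our assumption.
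\end{proof}

\begin{theorem}\label{thm:four}
Let $f\in\mathcal O$ not be axially symmetric, and let $R$ be any motion with infinitely many viewing directions. Then, up to rotation, at most four objects $g\in\mathcal O$ produce the diffraction tomography measurements of $(f,R)$ under some motion. If $R$ is analytic and normalized, there are at most four solutions $(g,S)$ with $S$ analytic and normalized.
\end{theorem}
\begin{proof}
Suppose that there are five such objects, $f$ among them, none a rotated copy of another. In the set $Z$ of Lemma~\ref{lem:cells}, the viewing direction of $f$ is nonconstant on some cell, hence on some analytic curve. By Proposition~\ref{prop:four}, two of the five angular velocities agree on this curve. By \eqref{eq:Q}, two of the objects are then rotated copies of each other, a contradiction. The second statement follows from Proposition~\ref{prop:four} and Lemma~\ref{lem:known}, since a normalized motion is determined by its angular velocity.
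\end{proof}

\section{Reconstruction for parallel-beam tomography data}\label{sec:pb}

With $\Sigma=\operatorname{diag}(1,1,-1)$, the pairs $(f,R)$ and $(f\circ\Sigma,\Sigma R\Sigma)$ always have the same parallel-beam measurements. Following \cite[Definition~3.8]{ElbSchm25}, we call $f$ \emph{PB-asymmetric} if there are no orthonormal $\xi,\eta\in\R^3$ with $\nabla\hat f(\lambda\xi)\cdot\eta=0$ for all $\lambda\in\R$. These objects form an open dense subset of $\mathcal O$ \cite[Lemma~3.18 and Theorem~3.19]{ElbSchm25}.

\subsection{Reconstruction of arbitrary continuous motions}

The first half of the next proof is the argument of \cite[Proposition~3.11]{ElbSchm25}. The second half uses the same linear independence as \cite[Proposition~3.13]{ElbSchm25}, but it does not need the nondegeneracy condition $\rho(\zeta+\dot\varphi)\ne0$.

\begin{proposition}\label{prop:pb}
Let $(f_1,R_1)$ and $(f_2,R_2)$ have analytic motions and the same parallel-beam measurements, and let $f_1$ be PB-asymmetric. Then $\omega_2\equiv\omega_1$ or $\omega_2\equiv-\Sigma\omega_1$.
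\end{proposition}
\begin{proof}
Write $\omega_2=(\rho_2\phi_\varphi,\zeta)$ and $\xi=(\phi_\varphi,0)$. The vector $\omega_2\times\xi$ lies in $e_3^\perp$, so the derivative in its direction can be computed from the image. Comparing $\partial_t\hat m$ for the two solutions gives
\[
\nabla\hat f_1(\lambda R_1\xi)\cdot R_1\big((\omega_1-\omega_2)\times\xi\big)=0\qquad\text{for all }\lambda\in\R.
\]
By PB-asymmetry, $\omega_1-\omega_2$ is parallel to $\xi$. If $\rho_2\equiv0$, this holds for every $\varphi$, and we are done. Otherwise we work on an interval where $\rho_2\ne0$ and arrange $\varphi=0$. Then $\omega_i=(\rho_i,0,\zeta)$ with $\rho_1=c(t)\rho_2$.

Let $u^{(i)}$ be the function in \eqref{eq:transport} for $R_i$ and $\Phi=\hat f_i(\lambda\,\cdot)$. At $x=0$ we have $u^{(1)}=u^{(2)}$, and so $\partial_xu^{(2)}=c\,\partial_xu^{(1)}$ by \eqref{eq:transport}. The $x$-derivative of \eqref{eq:transport} at $x=\epsilon=0$ is
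\[
(\partial_t-\zeta\partial_\epsilon)\partial_xu^{(i)}+\rho_i\,\partial_\epsilon u^{(i)}=0.
\]
Subtracting $c$ times this equation for $i=1$ from the one for $i=2$, we get
\[
\dot c\;\partial_xu^{(1)}+(1-c^2)\rho_2\,\partial_\epsilon u^{(1)}=0\qquad\text{at }x=\epsilon=0,\text{ for all }\lambda.
\]
The two derivatives are $\lambda\nabla\hat f_1(\lambda R_1e_1)\cdot R_1e_3$ and $\lambda\nabla\hat f_1(\lambda R_1e_1)\cdot R_1e_2$. PB-asymmetry thus forces $c\equiv1$ or $c\equiv-1$, and the claim follows by analyticity.
\end{proof}

\begin{theorem}\label{thm:pb}
Let $f\in\mathcal O$ be PB-asymmetric, let $g\in\mathcal O$ be arbitrary, and let $R,S$ be continuous normalized motions. If $(f,R)$ and $(g,S)$ have the same parallel-beam measurements, then $S=R$ or $S=\Sigma R\Sigma$. If $Re_3$ is not constant, then moreover $g=f$ or $g=f\circ\Sigma$, respectively.
\end{theorem}
\begin{proof}
Let $Z$ be the set of Lemma~\ref{lem:cells} for $f$ and $g$, and let $Z_0$ be its connected component containing the path $(R,S)$. It is a finite union of cells. If $R_1e_3$ is constant on each of them, then so is $R_2R_1^\top$ by Proposition~\ref{prop:pb}, and hence $S=R$.

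Otherwise $Z_0$ contains an analytic curve on which $R_1e_3$ varies. Since $-\Sigma\omega_1$ is the angular velocity of $\Sigma R_1\Sigma$, Proposition~\ref{prop:pb} yields a constant $O\in\mathrm O(3)$ such that
\begin{equation}\label{eq:O}
R_2=OR_1\quad\text{on }e_3^\perp
\end{equation}
along the curve. The planes $R_1e_3^\perp$ cover a set with interior points, so $f=g\circ O$. Every point of $Z$ therefore satisfies $\hat f(R_1\kappa)=\hat f(O^\top R_2\kappa)$ for all $\kappa\in e_3^\perp$.

By PB-asymmetry, near each point of $S^2$ finitely many of the functions $\xi\mapsto\hat f(\lambda\xi)$ form an immersion. By compactness, there is $\delta>0$ such that these functions separate any two distinct points of $S^2$ at distance less than $\delta$. Hence the closed condition \eqref{eq:O} is also open in $Z$, and it holds on all of $Z_0$. At $t=0$ it gives $O=\mathrm{id}$ or $O=\Sigma$, and then $S=R$ or $S=\Sigma R\Sigma$. The statement about $g$ follows from Lemma~\ref{lem:known}.
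\end{proof}

\subsection{Admissible objects with an ambiguous motion}

For rotations about an axis perpendicular to the beam, \cite[Lemma~3.7]{ElbSchm25} constructs a second object in $L^2(\R^3)$ that gives the same data at a different speed. Whether such an object can be admissible is left open there. By Theorem~\ref{thm:pb}, it cannot if $f$ is PB-asymmetric. For mirror symmetric objects, it can.

\begin{example}\label{ex:mirror}
Let $f\in\mathcal O$ be a test function that is even in $x_2$, and let $0<c<1$. Define
\[
\hat g(\kappa)=\hat f(\tilde\kappa),\qquad\tilde\kappa=\Big(\kappa_1,\ \sqrt{\kappa_2^2+(1-c^2)\kappa_3^2},\ c\kappa_3\Big).
\]
This function is entire, because $\hat f$ is even in its second variable. It decays rapidly on $\R^3$, and $\nabla\hat g(0)=0$. For complex $\kappa$, we have $\tilde\kappa\cdot\tilde\kappa=\kappa\cdot\kappa$ and $|\tilde\kappa|\le|\kappa|$. As $2|\Im\kappa|^2=|\kappa|^2-\Re(\kappa\cdot\kappa)$, it follows that $|\Im\tilde\kappa|\le|\Im\kappa|$. By the Paley--Wiener theorem, $g$ is supported in the same ball as $f$, so $g\in\mathcal O$. Rotating $f$ about $e_1$ by the angle $\arcsin(c\sin t)$ and $g$ by the angle $t$ gives identical measurements.
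\end{example}

\section{Conclusion}

For non-absorbing samples, diffraction tomography data determine the object and every continuous motion that changes the viewing direction, except for the evident ambiguities caused by axial symmetry and radial images. Three distinct principal second moments already exclude both. With absorption, even an object without any symmetry can share its data with a different object, but in the absence of axial symmetry no more than four objects do so. For parallel beams, the motion of a PB-asymmetric object needs no hypothesis beyond continuity.

Two questions are not settled here. The optimal constant in Theorem~\ref{thm:four} is at least two by Example~\ref{ex:complex}, and we do not know whether three or four solutions occur. We also do not determine which PB-symmetric objects still allow a unique reconstruction.

\begin{thebibliography}{99}

\bibitem{BasBre00}
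S.~Basu and Y.~Bresler.
Uniqueness of tomography with unknown view angles.
\emph{IEEE Trans. Image Process.} 9 (2000), 1094--1106.

\bibitem{BocCosRoy98}
J.~Bochnak, M.~Coste, and M.-F.~Roy.
\emph{Real Algebraic Geometry}.
Springer, 1998.

\bibitem{ElbRitSchSchm20}
P.~Elbau, M.~Ritsch-Marte, O.~Scherzer, and D.~Schmutz.
Motion reconstruction for optical tomography of trapped objects.
\emph{Inverse Problems} 36 (2020), 044004.

\bibitem{ElbSchm25}
P.~Elbau and D.~Schmutz.
Uniqueness of angular velocity reconstruction in parallel-beam and diffraction tomography.
arXiv:2510.18829, 2025.

\bibitem{Gon88}
A.~B.~Goncharov.
Integral geometry and three-dimensional reconstruction of randomly oriented identical particles from their electron microphotos.
\emph{Acta Appl. Math.} 11 (1988), 199--211.

\bibitem{Hee87}
M.~van Heel.
Angular reconstitution: a posteriori assignment of projection directions for 3D reconstruction.
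\emph{Ultramicroscopy} 21 (1987), 111--123.

\bibitem{KurZic21}
P.~Kurlberg and G.~Zickert.
Formal uniqueness in Ewald sphere corrected single particle analysis.
arXiv:2104.05371, 2021.

\bibitem{Lam08}
L.~Lamberg.
Unique recovery of unknown projection orientations in three-dimensional tomography.
\emph{Inverse Probl. Imaging} 2 (2008), 547--575.

\bibitem{Mel76}
R.~B.~Melrose.
Equivalence of glancing hypersurfaces.
\emph{Invent. Math.} 37 (1976), 165--191.

\bibitem{MosWeb83}
J.~K.~Moser and S.~M.~Webster.
Normal forms for real surfaces in $\C^2$ near complex tangents and hyperbolic surface transformations.
\emph{Acta Math.} 150 (1983), 255--296.

\bibitem{QueElbSchSte24}
M.~Quellmalz, P.~Elbau, O.~Scherzer, and G.~Steidl.
Motion detection in diffraction tomography by common circle methods.
\emph{Math. Comp.} 93 (2024), 747--784.

\bibitem{Que26}
M.~Quellmalz, M.~Kv{\aa}le L{\o}vmo, S.~Moser, F.~Strasser, and M.~Ritsch-Marte.
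Application and evaluation of the common circles method.
arXiv:2602.17353, 2026.

\end{thebibliography}

\end{document}
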